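\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\defin}[1]{\emph{#1}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\utw}{\operatorname{utw}}
\let\leq\leqslant
\let\geq\geqslant
\setlist[enumerate]{label=\textup{(\roman*)},noitemsep}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}
\newtheorem*{problem*}{Open problem}
\newenvironment{proofclaim}
  {\begin{proof}[Proof of the claim]\renewcommand{\qedsymbol}{\ensuremath{\lozenge}}}
  {\end{proof}}

\title[A short proof of product structure]{A short proof of the product structure
theorem for graphs excluding a topological minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

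\begin{document}

\begin{abstract}
Hodor, La, Micek, and Rambaud (2026) showed that if $\td(X)\leq h$, then every
graph of treewidth less than $t$ containing no subdivision of $X$ is contained
in $H\boxtimes K_{c(X,t)}$ for some graph $H$ with $\tw(H)<2^{h+1}-1$.
We give a short and self-contained proof, in which the product is built in a
single greedy pass. It yields the stronger bound $\tw(H)\leq 2h$, which as a
function of $h$ is optimal up to an additive constant.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A theorem published by Ding and Oporowski~\cite{DO95} in 1995 says that a graph
of bounded treewidth and bounded degree is contained in $T\boxtimes K_c$ for a
tree $T$ and a bounded integer $c$. The product $H\boxtimes K_c$ is the blow-up
of $H$ in which vertices become cliques of size $c$, and two such cliques are
completely joined whenever they come from adjacent vertices.

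Hodor, La, Micek, and Rambaud~\cite[Theorem~1]{HLMR26} recently replaced the
degree bound by the exclusion of an arbitrary graph $X$ as a topological minor.
The tree then becomes a graph $H$ with $\tw(H)<2^{h+1}-1$, where $h$ bounds the
treedepth $\td(X)$. We give a simpler proof of their theorem, and it comes with
a linear bound.

\begin{thm}\label{thm:main}
Let $h$ and $t$ be positive integers and let $X$ be a graph with $\td(X)\leq h$.
There is a positive integer $c(X,t)$ with the following property.
Every $X$-topological-minor-free graph $G$ with $\tw(G)<t$ admits a graph $H$
such that
\begin{enumerate}
  \item $\tw(H)\leq 2h$ and
  \item $G\subseteq H\boxtimes K_{c(X,t)}$.
\end{enumerate}
\end{thm}

As $2h<2^{h+1}-1$ for all $h\geq1$, this contains~\cite[Theorem~1]{HLMR26}.
For nonnull $X$, the proof gives $c(X,t)=(|V(X)|+|E(X)|)(2t+1)^{\td(X)+2}$.

Statements of this kind concern the \defin{underlying treewidth}
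$\utw(\mathcal C)$ of a class $\mathcal C$, introduced by Campbell et
al.~\cite{CCD24}. This is the least $k$ for which there is a function $f$ such
that each $G\in\mathcal C$ is contained in $H\boxtimes K_{f(\tw(G))}$ for some
$H$ with $\tw(H)\leq k$. Campbell et al.\ bounded it by $|V(X)|$ for
$X$-topological-minor-free graphs. For the smaller class of $X$-minor-free
graphs, Dujmovi\'c et al.~\cite{DHH24} obtained the bound $2^{\td(X)+1}-4$, with
$f$ linear, and asked for an improvement of this exponential bound (their
Question~1). Claus, Joret, and Rambaud~\cite{CJR26} provided one when $X$ is an
apex-tree. Theorem~\ref{thm:main} provides one in general, with $f$ polynomial.

\begin{cor}
For every graph $X$, both the $X$-minor-free graphs and the
$X$-topological-minor-free graphs have underlying treewidth at most $2\td(X)$.
\end{cor}

The factor $2$ is necessary. For all $h\geq2$ and $c\geq1$, Norin, Scott,
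Seymour, and Wood~\cite[Section~2.3]{NSSW19} construct a graph that has no minor
isomorphic to the closure of the complete ternary tree of vertex-height $h$, and
in which every $(2h-3)$-coloring has a monochromatic component with more than
$c$ vertices. Their construction starts from a path, and each of its $h-2$ steps
raises the treewidth by at most $2$. So the graph has treewidth at most $2h-3$.
If it is contained in $H\boxtimes K_c$, then $\tw(H)\geq\chi(H)-1\geq 2h-3$.

Complete bipartite graphs receive a separate proof in~\cite[Theorem~3]{HLMR26},
which gives $\tw(H)\leq a+4$ for $X=K_{a,b}$. Our argument covers this case too.

\begin{thm}\label{thm:Kab}
For all positive integers $a$, $b$, and $t$, there is a positive integer
$c(a,b,t)$ with the following property. Every $K_{a,b}$-topological-minor-free
graph $G$ with $\tw(G)<t$ admits a graph $H$ such that
\begin{enumerate}
  \item $\tw(H)\leq a+2$ and
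  \item $G\subseteq H\boxtimes K_{c(a,b,t)}$.
\end{enumerate}
\end{thm}

The proof uses connected sets that we call bushes. A bush is attached to a set
$I$ of vertices and has a rank. A vertex $v$ together with many disjoint bushes
attached to $I\cup\{v\}$ forms a bush attached to $I$, of rank one higher.
We partition $G$ greedily. From each remaining component $C$ we remove a small
part that, for all $I\subseteq N(C)$ at once, hits the bushes attached to $I$,
unless $C$ has many disjoint ones. Now suppose that some component is adjacent
to $2h+1$ earlier parts, and go through these parts backwards, giving them two
roles in turn. One part failed to hit the current bush, so there are many such
bushes. The next part supplies a vertex that joins them into a bush of higher
rank. We end with many disjoint bushes of rank $h$, and these contain a
subdivision of $X$.

Several ingredients are borrowed. Removing small parts while keeping the
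boundaries of the components small goes back to~\cite{DO95}; see
also~\cite{CCD24,ISW22}. Bushes are the weak closures of trees
from~\cite{NSSW19} with the leaves expanded into connected sets, and they are
close to the $(X,\mathcal F)$-structures of~\cite{HLMR26}. Both of these papers
route edges through spare branches, and both apply a packing-covering lemma to
structures of smaller depth. The new points are the simultaneous treatment of
all subsets of the boundary and the alternation of roles. They replace the
Ramsey-type lemmas of~\cite{HLMR26}, its auxiliary families $\mathcal F$, and
its double induction with gluing of partial decompositions.

Section~\ref{sec:prelim} fixes notation and reproves two standard facts on
treewidth. Bushes are introduced in Section~\ref{sec:bushes}.
Theorems~\ref{thm:main} and~\ref{thm:Kab} are proved in Sections~\ref{sec:main}
and~\ref{sec:Kab}, and Section~\ref{sec:open} states an open problem.

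\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and $G\subseteq G'$ means that $G'$ has a subgraph
isomorphic to $G$. A set $F\subseteq V(G)$ is \defin{connected} if it is
nonempty and $G[F]$ is connected. We identify components with their vertex sets.
We write $N(F)$ for the set of vertices outside $F$ with a neighbor in $F$;
this is always taken in the whole graph $G$. A graph is
\defin{$X$-topological-minor-free} if none of its subgraphs is a subdivision
of $X$.

We use the recursive description of \defin{treedepth}. The null graph has
treedepth $0$. A nonnull graph $X$ has $\td(X)\leq r$ if and only if each
component $K$ of $X$ has a vertex $z$ with $\td(X[K]-z)\leq r-1$.

A \defin{tree decomposition} of $G$ consists of a tree $T$ and \defin{bags}
$W_x\subseteq V(G)$ for $x\in V(T)$, such that each edge has both ends in some
bag, and the bags containing any given vertex form a nonnull subtree of $T$.
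It follows that, for a connected set $F$, the bags meeting $F$ form a subtree,
which we denote by $T_F$. The \defin{treewidth} $\tw(G)$ is less than $t$
exactly when some tree decomposition has all bags of size at most $t$.

The \defin{quotient} of a partition of $V(G)$ has one vertex for each part, two
being adjacent when $G$ has an edge between their parts. If the quotient is $H$
and all parts have size at most $c$, then numbering the vertices within each
part shows that $G\subseteq H\boxtimes K_c$.

The next two lemmas are well known; see~\cite[(8.7)]{RS86} for the first
and~\cite[Section~2]{DHH24} for the second. In both proofs,
$(T,(W_x\mid x\in V(T)))$ is a tree decomposition of $G$ with bags of size at
most $t$.

\begin{lemma}\label{lem:helly}
Let $\tw(G)<t$, let $d\geq1$, and let $\mathcal F$ be a family of connected sets
in $G$ with no $d$ pairwise disjoint members. Then some set of at most $(d-1)t$
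vertices meets every member of $\mathcal F$.
\end{lemma}

\begin{proof}
We use induction on $d$. We may assume that $\mathcal F\neq\emptyset$, and so
$d\geq2$. Root $T$, and choose $F\in\mathcal F$ so that the top node $x$ of
$T_F$ is as deep as possible. If $F'\in\mathcal F$ meets $F$, then $T_{F'}$
meets $T_F$, and hence contains $x$. So the members avoiding $W_x$ are disjoint
from $F$, and no $d-1$ of them are pairwise disjoint. Hit them by induction and
add $W_x$.
\end{proof}

\begin{lemma}\label{lem:boundary}
Let $\tw(G)<t$ and let $S\subseteq V(G)$ be nonempty. There is a set $B$ with
$S\subseteq B\subseteq V(G)$ and $|B|\leq 2t|S|$ such that $|N(D)|\leq 2t$ for
each component $D$ of $G-B$.
\end{lemma}

\begin{proof}
Take at most $|S|$ nodes whose bags cover $S$, and let $T'$ be the smallest
subtree containing them. Let $U$ consist of these nodes and all nodes of degree
at least $3$ in $T'$. Since $T'$ has at most $|S|$ leaves, $|U|\leq2|S|$.
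A component of $T-U$ has at most two neighbors in $U$, as otherwise it would
contain a node of degree at least $3$ in $T'$. Let $B=\bigcup_{x\in U}W_x$.
If $D$ is a component of $G-B$, then $T_D$ lies in a component $Q$ of $T-U$.
Each vertex of $N(D)$ is both in a bag of $Q$ and in a bag of $U$, and therefore
in the bag of one of the at most two neighbors of $Q$.
\end{proof}

\section{An embedding lemma}\label{sec:bushes}

Fix a graph $G$ and a positive integer $d$. For $I\subseteq V(G)$ and an integer
$r\geq0$, the \defin{$(I,r)$-bushes} are defined as follows.
\begin{enumerate}
  \item An $(I,0)$-bush is a connected set $F$ with $I\subseteq N(F)$.
  \item For $r\geq1$, an $(I,r)$-bush is a set $\{v\}\cup F_1\cup\dots\cup F_d$,
  where $v\in V(G)\setminus I$ and $F_1,\dots,F_d$ are pairwise disjoint
  $(I\cup\{v\},r-1)$-bushes.
\end{enumerate}
By induction on $r$, every $(I,r)$-bush $F$ is connected and satisfies
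$I\subseteq N(F)$; in particular, it is disjoint from $I$. We call a set
$C\subseteq V(G)$ \defin{$(I,r)$-thick} if it contains $d$ pairwise disjoint
$(I,r)$-bushes.

\begin{lemma}\label{lem:embed}
Let $X$ be a graph with $|V(X)|+|E(X)|\leq d$, let $A\subseteq V(X)$ satisfy
$\td(X-A)\leq r$, and let $\varphi\colon A\to I$ be a bijection. If $C$ is
$(I,r)$-thick, then $G[I\cup C]$ contains a subdivision of $X$ in which each
$x\in A$ is represented by $\varphi(x)$.
\end{lemma}

\begin{proof}
We use induction on $r$. From $d$ disjoint $(I,r)$-bushes in $C$, assign a
private one to each edge of $X[A]$ and to each component of $X-A$.

For an edge $xy$ of $X[A]$, take a path from $\varphi(x)$ to $\varphi(y)$ with
interior in its bush.

Let $K$ be a component of $X-A$; there is none if $r=0$. Write its bush as
$F=\{v\}\cup F_1\cup\dots\cup F_d$, so that $F$ is $(I\cup\{v\},r-1)$-thick.
Choose $z\in K$ with $\td(X[K]-z)\leq r-1$, and let $X_K$ be $X[A\cup K]$
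without the edges of $X[A]$. Apply induction to $X_K$ and $A\cup\{z\}$,
extending $\varphi$ by $z\mapsto v$. This gives a subdivision of $X_K$ in
$G[I\cup F]$ in which each $x\in A$ is represented by $\varphi(x)$.

These paths and subdivisions meet only in $I$. Together with the vertices of
$I$, they form the required subdivision of $X$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We prove a slightly more general statement, in which the vertices of a chosen
set $A$ cost only one each. Theorem~\ref{thm:main} is the case $A=\emptyset$.

\begin{thm}\label{thm:general}
Let $t$ be a positive integer, let $X$ be a nonnull graph, and let
$A\subseteq V(X)$. Put
\[
  a=|A|,\qquad h=\td(X-A),\qquad d=|V(X)|+|E(X)|,\qquad c=d(2t+1)^{a+h+2}.
\]
If $G$ is $X$-topological-minor-free and $\tw(G)<t$, then
$G\subseteq H\boxtimes K_c$ for some graph $H$ with $\tw(H)\leq a+2h$.
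\end{thm}

\begin{proof}
We may assume that $G$ is nonnull. Bushes are taken with respect to this $d$.

\begin{claim}\label{claim:part}
Every nonempty set $C\subseteq V(G)$ with $|N(C)|\leq2t$ has a subset $Z_C$ such
that
\begin{enumerate}[label=\textup{(Z\arabic*)}]
  \item $1\leq|Z_C|\leq c$;\label{Z:size}
  \item $|N(D)|\leq2t$ for each component $D$ of
  $G[C\setminus Z_C]$;\label{Z:boundary}
  \item for all $I\subseteq N(C)$ and $r\geq0$ with $|I|+r=a+h$, if
  $C\setminus Z_C$ contains an $(I,r)$-bush, then $C$ is
  $(I,r)$-thick.\label{Z:thick}
\end{enumerate}
\end{claim}

\begin{proofclaim}
There are at most $(2t+1)^{a+h}$ pairs $(I,r)$ as in~\ref{Z:thick}. For each
pair such that $C$ is not $(I,r)$-thick, Lemma~\ref{lem:helly} gives at most
$(d-1)t$ vertices that hit all $(I,r)$-bushes contained in $C$. Let $S$ consist
of all these vertices, the set $N(C)$, and one vertex of $C$. Then
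$|S|\leq d(2t+1)^{a+h+1}$. Take $B\supseteq S$ from Lemma~\ref{lem:boundary} and
put $Z_C=B\cap C$. Items~\ref{Z:size} and~\ref{Z:thick} are immediate. Since
$N(C)\subseteq B$, each component of $G[C\setminus Z_C]$ is a component of
$G-B$, which gives~\ref{Z:boundary}.
\end{proofclaim}

We grow a rooted tree $T$ whose nodes are subsets of $V(G)$. The root is $V(G)$,
and the children of a node $C$ are the components of $G[C\setminus Z_C]$.
By~\ref{Z:boundary} the claim applies to every node, and by~\ref{Z:size} the
process ends. Each node $C$ is the disjoint union of the sets $Z_D$ over its
descendants $D$, including $C$ itself. In particular, the sets $Z_C$ partition
$V(G)$. Let $H$ be the quotient, with vertex set $V(T)$. By~\ref{Z:size}, we
have $G\subseteq H\boxtimes K_c$. For $D\in V(T)$, let
\[
  W_D=\{D\}\cup\{C\in V(T)\mid Z_C\cap N(D)\neq\emptyset\}.
\]

These bags form a tree decomposition of $H$. Indeed, let $CD\in E(H)$, where by
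symmetry $C$ is not a descendant of $D$. Then $Z_C$ is disjoint from $D$ and has
a neighbor in $Z_D\subseteq D$, so $C,D\in W_D$. Next, let $C\in W_D$ with
$C\neq D$. Then $N(D)\neq\emptyset$, so $D$ has a parent $D'$, and $C\in W_{D'}$
because $N(D)\subseteq N(D')\cup Z_{D'}$. Repeating this, we see that $C$ is an
ancestor of $D$ and lies in every bag on the path from $D$ to $C$.

It remains to show that $|W_D|\leq a+2h+1$ for every node $D$. Suppose not.
Then $W_D$ contains $a+2h+1$ proper ancestors of $D$, which we list as
\[
  C_{-a}\supsetneq\dots\supsetneq C_{-1}\supsetneq
  C_0\supsetneq C_1\supsetneq\dots\supsetneq C_{2h}.
\]
Put $C_{2h+1}=D$. For $-a\leq i\leq2h$, we have
$C_{i+1}\subseteq C_i\setminus Z_{C_i}$, and we pick a vertex
$v_i\in Z_{C_i}\cap N(D)$. For $0\leq j\leq h$, let
\[
  I_j=\{v_{-a},\dots,v_{-1}\}\cup\{v_1,v_3,\dots,v_{2j-1}\}.
\]
Then $|I_j|=a+j$. Moreover, $I_j\subseteq N(C_{2j})$, since each vertex of $I_j$
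is outside $C_{2j}$ and has a neighbor in $D\subseteq C_{2j}$.

\begin{claim}\label{claim:climb}
For $0\leq j\leq h$, the set $C_{2j}$ is $(I_j,h-j)$-thick.
\end{claim}

\begin{proofclaim}
We use downward induction on $j$. By~\ref{Z:thick}, it suffices to find one
$(I_j,h-j)$-bush in $C_{2j+1}\subseteq C_{2j}\setminus Z_{C_{2j}}$.
If $j=h$, then $D$ is such a bush, as it is connected and $I_h\subseteq N(D)$.
If $j<h$, then by induction $C_{2j+2}$ contains $d$ disjoint
$(I_j\cup\{v_{2j+1}\},h-j-1)$-bushes. Together with $v_{2j+1}$, they form an
$(I_j,h-j)$-bush in $C_{2j+1}$.
\end{proofclaim}

Thus $C_0$ is $(I_0,h)$-thick and $|I_0|=|A|$. By Lemma~\ref{lem:embed}, $G$
contains a subdivision of $X$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $X$ is null, then no graph is $X$-topological-minor-free. Otherwise,
Theorem~\ref{thm:general} with $A=\emptyset$ gives $\tw(H)\leq2\td(X)\leq2h$,
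with $c$ depending only on $X$ and $t$.
\end{proof}

\section{Proof of Theorem~\ref{thm:Kab}}\label{sec:Kab}

\begin{proof}[Proof of Theorem~\ref{thm:Kab}]
Let $X=K_{a,b}$ and let $A$ be a side with $a$ vertices. Then $\td(X-A)=1$, so
Theorem~\ref{thm:general} gives $\tw(H)\leq a+2$ with
$c(a,b,t)=(a+b+ab)(2t+1)^{a+3}$.
\end{proof}

At the other extreme, taking $A=V(X)$ recovers the bound $\tw(H)\leq|V(X)|$
of~\cite{CCD24}.

\section{Open problem}\label{sec:open}

In Theorem~\ref{thm:main}, the clique size is a polynomial in $t$ whose degree
grows with $\td(X)$. For excluded minors, it is linear in $t$ if one allows
$\tw(H)$ to be exponential in $\td(X)$~\cite{DHH24}.

\begin{problem*}
Does Theorem~\ref{thm:main} hold with $\tw(H)=O(h)$ and $c(X,t)=O_X(t)$, at
least for $X$-minor-free graphs?
\end{problem*}

\end{document}
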